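# Short Proofs for Defeasible Inclusions in Low-Complexity DLs

Claude

*Autonomous unpublished manuscript*

## Abstract

Bonatti, Faella, and Sauro classified the complexity of Circumscription in DL-lite$_R$, $\mathcal{EL}$, and the left local fragments of $\mathcal{EL}^\perp$. We derive their classification from one small model argument, two reductions, and a product construction. One of their upper bounds turns out to be false unless NP $=\Sigma_2^p$, and we replace it with the exact complexity. Every other entry of the classification is proved in its original form or a stronger one.

## 1. Introduction

Ontologies often describe a typical case first and its exceptions later. Defeasible inclusions support this practice, and Circumscription (McCarthy, 1980) gives them a semantics. Since the resulting logics can be very complex, one would like to know how much is saved by starting from a tractable description logic (DL).

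Bonatti, Faella, and Sauro (2011a), hereafter BFS, answered this question with the classification in their Table 1. It places DL-lite$_R$ and left local $\mathcal{EL}^\perp$ at the second level of the polynomial hierarchy under suitable conditions, and shows that $\mathcal{EL}$ is ExpTime-hard. Their proof treats the fragments separately, through five small model lemmas, a normalization procedure, six hardness reductions, and two algorithms.

Our proof rests on three observations.

1. An individual dropped from a model can be put back with only the properties that are forced on it. These form a propositional Horn closure. The fragments differ only in why polynomially many witnesses suffice for all closures.
2. Partially ordered priorities cause $\Sigma_2^p$-hardness already within a single individual. So little syntax is needed that one reduction serves all fragments.
3. A single gadget, which detects forbidden individuals, yields all the lower bounds beyond the polynomial hierarchy.

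The second observation also refutes the NP/coNP upper bound of BFS for the fragment $LL_2$, unless the hierarchy collapses. This is the only entry we do not prove as stated. No result of BFS is assumed.

Sections 2 and 3 fix the definitions and state the theorem, and Section 4 collects two elementary transformations. Section 5 deals with the second level of the hierarchy and Section 6 with the remaining cases. Credits and a discussion follow in Sections 7 and 8.

## 2. Preliminaries

We use standard DL syntax and semantics. A *role* $R$ is a role name $P$ or an inverse $P^-$, and $\exists R$ stands for $\exists R.\top$. A *strong knowledge base* contains concept inclusions, role inclusions, and assertions $A(a)$ and $P(a,b)$. Symbols that occur in neither the knowledge base nor the query are ignored.

DL-lite$_R$ has role inclusions and concept inclusions $C\sqsubseteq C'$ and $C\sqsubseteq\neg C'$, where $C,C'$ are concept names or of the form $\exists R$. Its queries use such concepts and their negations. In $\mathcal{EL}$, concepts are built from concept names and $\top$ with $\sqcap$ and $\exists P.C$, and there are no role inclusions. $\mathcal{EL}^\perp$ adds $\bot$. We call $C$ the *filler* of $\exists P.C$.

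The *basic concepts* are $\top$, $\bot$, the concept names, and the concepts $\exists R$ available in the language at hand. Thus $\exists P^-$ is basic in DL-lite$_R$ only.

We consider four fragments of $\mathcal{EL}^\perp$. The symbol $\sqsubseteq_{[n]}$ denotes a strong or defeasible inclusion. As in the constructions of BFS, $A,A_i,B$ in the schemata may be concept names, $\top$, or $\bot$.

| Fragment | Restriction |
|---|---|
| $LL_f$ | every left-hand side is a conjunction of basic concepts |
| $aLL$ | an $LL_f$ part plus strong acyclic definitions $A\equiv C$, such that the first part is still in $LL_f$ after unfolding the definitions |
| $LL$ | only $A\sqsubseteq_{[n]}\exists P.B$, $\;A_1\sqcap A_2\sqsubseteq B$, $\;\exists P\sqsubseteq B$, $\;\exists P_1\sqsubseteq\exists P_2.B$ |
| $LL_2$ | only $A\sqsubseteq_{[n]}\exists P.B$, $\;\exists P\sqsubseteq B$, $\;\exists P_1\sqcap\exists P_2\sqsubseteq\exists P_3.B$ |

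We rely on three classical facts.

- **(F1)** Classical consistency, subsumption, and instance checking are in P for $\mathcal{EL}^\perp$ (Baader, Brandt, & Lutz, 2005) and DL-lite$_R$ (Calvanese et al., 2007).
- **(F2)** Given a CNF formula $\varphi$ over variables $X\cup Y$, it is $\Sigma_2^p$-hard to decide whether some assignment to $X$ has no extension satisfying $\varphi$ (Stockmeyer, 1976; Wrathall, 1976).
- **(F3)** Given a concept $C_0$ built from concept names with $\neg,\sqcap,\exists P$, it is ExpTime-hard to decide whether $\top\sqsubseteq C_0$ has a model (Schild, 1991).

## 3. Defeasible Knowledge

A *defeasible knowledge base* (DKB) $\mathcal{KB}$ consists of a strong knowledge base $\mathcal K_S$, a finite set $\mathcal K_D$ of *defeasible inclusions* (DIs) $L\sqsubseteq_n H$, and a strict partial order $\prec$ on $\mathcal K_D$. If $\varepsilon\prec\delta$, we say that $\varepsilon$ *precedes* $\delta$. DIs are labelled, so rewriting never identifies two of them. A *classical model* is a model of $\mathcal K_S$.

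Under *specificity*, $L\sqsubseteq_n H$ precedes $L'\sqsubseteq_n H'$ iff $\mathcal K_S$ entails $L\sqsubseteq L'$ but not $L'\sqsubseteq L$. By (F1), this order is computable in polynomial time. An order is *ranked* if there is a map $h:\mathcal K_D\to\mathbb N$ with $\varepsilon\prec\delta$ iff $h(\varepsilon)<h(\delta)$. The empty order is ranked.

An individual *satisfies* $L\sqsubseteq_{[n]}H$ if it is outside $L$ or inside $H$. Let $\mathsf{sat}_{\mathcal I}(\delta)$ be the set of individuals satisfying $\delta$ in $\mathcal I$. From $\mathcal I$ to $\mathcal J$, the DI $\delta$ is *improved* if $\mathsf{sat}_{\mathcal J}(\delta)\supsetneq\mathsf{sat}_{\mathcal I}(\delta)$, and *damaged* if $\mathsf{sat}_{\mathcal J}(\delta)\not\supseteq\mathsf{sat}_{\mathcal I}(\delta)$.

**Definition 3.1** Let $F$ be a set of *fixed* concept names. All other predicates are *varying*. We write $\mathcal J<\mathcal I$ if

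1. $\mathcal I$ and $\mathcal J$ agree on the domain, the individual names, and $F$;
2. from $\mathcal I$ to $\mathcal J$ some DI is improved, and every damaged DI is preceded by an improved one.

A classical model $\mathcal I$ is a *preferred model*, or a model of $\mathsf{Circ}_F(\mathcal{KB})$, if no classical model $\mathcal J$ has $\mathcal J<\mathcal I$.

In $\mathsf{Circ_{var}}$ no concept name is fixed, and in $\mathsf{Circ_{fix}}$ all are. A DI is *left-fixed* if its left-hand side is a fixed concept name.

The reasoning tasks are satisfiability of $C$, subsumption $C\sqsubseteq D$, and instance checking $D(a)$, all over preferred models. Queries are *bounded* if the quantifier depth of $D$, after unfolding definitions, is at most a constant. This does not restrict satisfiability. In a pair such as $\Sigma_2^p/\Pi_2^p$, the first class refers to satisfiability and the second to the other two tasks.

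**Theorem 3.2 (Main theorem)**

1. *$\mathsf{Circ_{var}}(\text{DL-lite}_R)$ is $\Sigma_2^p/\Pi_2^p$-complete. So is $\mathsf{Circ_{fix}}(\text{DL-lite}_R)$ with left-fixed DIs. Membership for $\mathsf{Circ_{fix}}$ also holds with arbitrary DIs and empty $\prec$.*
2. *With specificity and bounded queries, $\mathsf{Circ_{var}}$ is $\Sigma_2^p/\Pi_2^p$-complete for every fragment between $LL$ and $aLL$.*
3. *$\mathsf{Circ_{fix}}(LL_f)$ is $\Sigma_2^p/\Pi_2^p$-hard. With empty $\prec$ and bounded queries it is in $\Sigma_2^p/\Pi_2^p$.*
4. *In $\mathcal{EL}$ every concept is satisfiable. Subsumption and instance checking are in P under $\mathsf{Circ_{var}}$ and ExpTime-hard under $\mathsf{Circ_{fix}}$.*
5. *All three tasks are ExpTime-hard in $\mathsf{Circ_{var}}(\mathcal{EL}^\perp)$ and in $\mathsf{Circ_{fix}}(aLL)$.*
6. *All three tasks are in P in $\mathsf{Circ_{fix}}(LL)$.*
7. *With bounded queries, $\mathsf{Circ_{fix}}(LL_2)$ is $\Sigma_2^p/\Pi_2^p$-complete, and it is in NP/coNP when $\prec$ is ranked.*

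*All lower bounds hold with specificity.*

BFS state PSPACE-hardness for $aLL$ in item 5. In item 7 they state NP/coNP-completeness for arbitrary priorities, which Remark 6.7 discusses.

## 4. Complexity Preserving Features

**Lemma 4.1** *Suppose that the classical models of $\mathcal{KB}$ are exactly those of $\mathcal{KB}'$ with some varying predicates forgotten. Suppose also that their DIs correspond one-to-one, with the same priorities and the same $\mathsf{sat}$ sets in these models. Then their preferred models correspond in the same way.*

**Proof.** The relation $<$ does not depend on the forgotten predicates. □

In particular, under $\mathsf{Circ_{var}}$ we may unfold the definitions of an $aLL$ knowledge base, in the axioms and in the query, and then discard them. Equal subconcepts are shared, so the result has polynomial size. Assertions may now have the form $H(a)$ with $H$ compound.

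In DL-lite$_R$ we rewrite $C\sqsubseteq_{[n]}\neg C'$ as $C\sqcap C'\sqsubseteq_{[n]}\bot$, which is satisfied by the same individuals. After these steps, DL-lite$_R$, $LL_f$, and unfolded $aLL$ all have the same shape: left-hand sides are conjunctions of basic concepts, and right-hand sides are free of negation. We call such DKBs *left local*.

The next lemma eliminates fixed names, following de Kleer and Konolige (1989).

**Lemma 4.2** *For each $A\in F$, add to an $\mathcal{EL}^\perp$ DKB a fresh name $\bar A$, the axiom $A\sqcap\bar A\sqsubseteq\bot$, and the DIs $\top\sqsubseteq_n A$ and $\top\sqsubseteq_n\bar A$, incomparable with every DI. The $\mathsf{Circ_{var}}$ models of the result are the $\mathsf{Circ}_F$ models of the original, with $\bar A$ interpreted as $\neg A$.*

**Proof.** In a preferred model of the new DKB, $\bar A$ is the complement of $A$, since an individual in neither could be added to $\bar A$. Starting from such an interpretation, a better one cannot damage the new DIs, because nothing precedes them. By disjointness it leaves $A$ and $\bar A$ unchanged. So the better models in the two senses correspond. □

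## 5. Complexity of Circumscribed DL-lite$_R$ and Left Local $\mathcal{EL}^\perp$

### 5.1 Upper Bounds

Fix a left local DKB and a query. Each task, or its complement, asks for a preferred model with an individual $x\in C\setminus D$. For satisfiability take $D=\bot$. For instance checking take $C=\top$ and let $x$ be the given individual.

Let $\Sigma$ contain the basic concepts and all negation-free subconcepts of the input. Let $d$ be the depth of $D$ in $\mathcal{EL}^\perp$, and let $d=0$ in DL-lite$_R$.

An individual *grows* from $\mathcal I$ to $\mathcal J$ if it satisfies the same basic concepts in both, and every concept of $\Sigma$ that it satisfies in $\mathcal I$ still holds at it in $\mathcal J$. By left locality, *an individual that grows keeps satisfying every strong or defeasible concept inclusion that it satisfied.*

The first lemma is a filtration and does not involve preferences.

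**Lemma 5.1** *Let $\mathcal I$ be a classical model, $x\in C^{\mathcal I}\setminus D^{\mathcal I}$, and $W\subseteq\Delta^{\mathcal I}$ finite. There is a classical model $\mathcal J$ with $W\subseteq\Delta^{\mathcal J}\subseteq\Delta^{\mathcal I}$ and $x\in C^{\mathcal J}\setminus D^{\mathcal J}$, all of whose individuals grow from $\mathcal I$ to $\mathcal J$. For constant $d$, its size is polynomial in $|W|$ and the input.*

**Proof.** Let $\Delta_0$ contain $W$, $x$, and the named individuals. For each $\exists R.H\in\Sigma$ that is nonempty in $\mathcal I$, let it also contain one member of $H^{\mathcal I}$ with an incoming $R$-edge.

Obtain $\Delta_{i+1}$ from $\Delta_i$ by adding one $R$-successor of $y$ in $H^{\mathcal I}$, for each $y\in\Delta_i$ and each $\exists R.H\in\Sigma$ true at $y$. Put $\Delta^{\mathcal J}=\Delta_d$, which has at most $|\Delta_0|(|\Sigma|+1)^d$ elements. The *level* of $y$ is the least $i$ with $y\in\Delta_i$.

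Concept names and individual names are inherited from $\mathcal I$. The edges leaving $y$ are as follows.

- If $y$ has level $i<d$, it keeps its edges in $\mathcal I$ that end in $\Delta_{i+1}$.
- If $y$ has level $d$, then $(y,v)\in P^{\mathcal J}$ iff, in $\mathcal I$, $y$ has an outgoing $P$-edge and $v$ has an incoming one.

In DL-lite$_R$ only the second rule is used. It treats $P$ and $P^-$ symmetrically and preserves role inclusions.

No individual acquires a basic concept. By induction on concepts, none loses a concept of $\Sigma$: for $\exists R.H$, use the chosen successor below level $d$, and the chosen member of $\Delta_0$ at level $d$. So all individuals grow. Edges within $\Delta_0$ are kept, hence $\mathcal J$ is a classical model.

In DL-lite$_R$, the concepts $C$ and $D$ are possibly negated basic concepts, and we are done. In $\mathcal{EL}^\perp$, growth gives $x\in C^{\mathcal J}$. By the first rule and induction, a concept of depth at most $d-i$ that holds in $\mathcal J$ at an individual of level $i$ also holds there in $\mathcal I$. Hence $x\notin D^{\mathcal J}$. □

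It remains to choose $W$ so that $\mathcal J$ is preferred whenever $\mathcal I$ is. For $z\in\Delta^{\mathcal I}$ and $U\subseteq\mathcal K_D$, let $\mathsf{cl}_U(z)$ be the least set that contains $\top$ and the fixed names true at $z$ in $\mathcal I$, and is closed under these rules:

- **(R1)** $H_1\sqcap H_2$ yields $H_1$ and $H_2$.
- **(R2)** $\exists R.H$ yields $\exists S$ if the role inclusions entail $R\sqsubseteq S$. This includes $S=R$.
- **(R3)** The conjuncts of $L$ together yield $H$, if $L\sqsubseteq_{[n]}H$ is strong, or is a DI of $U$ that $z$ satisfies in $\mathcal I$.

The rules are sound in the following sense.

> **(S)** Every member of $\mathsf{cl}_U(z)$ holds at $z$ in $\mathcal I$. It also holds at $z$ in any classical model where $z$ has the same fixed names and still satisfies the DIs of $U$ that it satisfies in $\mathcal I$.

Let $\mathcal V$ consist of $\emptyset$, $\mathcal K_D$, and the singleton subsets of $\mathcal K_D$. The next lemma is the only place where the side conditions on DIs and priorities in items 1–3 are used.

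**Lemma 5.2** *Assume one of the following:*

- *(a) DL-lite$_R$ under $\mathsf{Circ_{var}}$;*
- *(b) DL-lite$_R$ with left-fixed DIs;*
- *(c) empty $\prec$;*
- *(d) $\mathsf{Circ_{var}}$ with specificity.*

*Let $E\subseteq\mathcal K_D$, and let $U$ be the set of DIs preceded by no member of $E$. Then each member of $\mathsf{cl}_U(z)$ lies in $\mathsf{cl}_V(z)$ for some $V\in\mathcal V$ with $V\subseteq U$.*

**Proof.** (a) No name is fixed and no left-hand side is $\top$. So $\mathsf{cl}_U(z)=\{\top\}$, and $V=\emptyset$ works.

(b) Rules with two premises conclude $\bot$, so by (S) they never fire. Every derivation is therefore a chain. If a chain uses DIs, the premise of the last one is a fixed name, true at $z$ by (S). The chain can start from that name, and then it uses only one DI.

(c) Here $U=\mathcal K_D$.

(d) Suppose $U\ne\mathcal K_D$, so that some $\varepsilon\in E$ precedes some DI. Call a DI *universal* if its left-hand side is equivalent to $\top$ under $\mathcal K_S$. Universal DIs precede nothing, so $\varepsilon$ is not universal. Hence it precedes all universal DIs, and $U$ contains none. The members of $\mathsf{cl}_\emptyset(z)$ hold everywhere in every classical model, so they can trigger only universal DIs. Thus $\mathsf{cl}_U(z)=\mathsf{cl}_\emptyset(z)$. □

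**Lemma 5.3** *Assume one of (a)–(d), and let $\mathcal I$ be preferred. For each $H\in\Sigma$ and $V\in\mathcal V$, put into $W$ one individual $w$ with $H\in\mathsf{cl}_V(w)$, if there is one. Then the model $\mathcal J$ of Lemma 5.1 is preferred.*

**Proof.** Suppose that $\mathcal J'<\mathcal J$ for a classical model $\mathcal J'$. Let $E$ be the set of DIs improved from $\mathcal J$ to $\mathcal J'$, and let $U$ be as in Lemma 5.2. No DI of $U$ is damaged from $\mathcal J$ to $\mathcal J'$. So every member of $\Delta^{\mathcal J}$ keeps its fixed names and its satisfied DIs of $U$ all the way from $\mathcal I$ to $\mathcal J'$.

*Targets.* Let $\exists R.H\in\mathsf{cl}_U(z)$ for some $z\in\Delta^{\mathcal I}$. By Lemma 5.2 and the choice of $W$, we have $\exists R.H\in\mathsf{cl}_V(w)$ for some $w\in W$ and $V\subseteq U$. By (S), $w$ has in $\mathcal J'$ an $R$-successor in $H^{\mathcal J'}$. Call it the *target* of $\exists R.H$.

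*Extension.* Obtain $\mathcal I'$ from $\mathcal J'$ by adding each $z\in\Delta^{\mathcal I}\setminus\Delta^{\mathcal J}$. Give $z$ the concept names in $\mathsf{cl}_U(z)$. For each $\exists R.H\in\mathsf{cl}_U(z)$, link $z$ to the target by every role $S$ as in (R2). The new edges respect the role inclusions. The target already had incoming edges for all these roles, so the old individuals grow from $\mathcal J'$ to $\mathcal I'$.

By (S), $\bot\notin\mathsf{cl}_U(z)$, and a new individual $z$ has the same fixed names as in $\mathcal I$. By (R1) and (R2), it satisfies all of $\mathsf{cl}_U(z)$ and no other basic concept. By (R3), it therefore satisfies the strong inclusions, and also the DIs of $U$ that it satisfies in $\mathcal I$. Thus $\mathcal I'$ is a classical model, and no DI of $U$ is damaged from $\mathcal I$ to $\mathcal I'$.

*Comparison.* Let $\varepsilon$ be $\prec$-minimal in $E$, so that $\varepsilon\in U$. Some individual satisfies $\varepsilon$ in $\mathcal J'$ but not in $\mathcal J$. By growth, it satisfies $\varepsilon$ in $\mathcal I'$ but not in $\mathcal I$. So $\varepsilon$ is improved from $\mathcal I$ to $\mathcal I'$. At least one such $\varepsilon$ exists, and every DI outside $U$ is preceded by one. Hence $\mathcal I'<\mathcal I$, a contradiction. □

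**Theorem 5.4** *The upper bounds in items 1–3 of Theorem 3.2 hold.*

**Proof.** After the rewriting of Section 4, each case falls under (a)–(d), and $d$ is constant. By Lemmas 5.1 and 5.3, it suffices to guess a classical model of polynomial size with $x\in C\setminus D$. One call to an NP oracle checks that no classical model on the same domain is better. □

### 5.2 Lower Bounds

Let $\varphi=c_1\wedge\dots\wedge c_m$, with $m\ge1$, be an instance of (F2). Write $\bar\ell$ for the complement of a literal $\ell$.

We use role names as *switches*: $G$, $\bar G$, a switch $T_\ell$ for each literal, and a switch $V_\ell$ for each literal over $X$. A switch $P$ is *on* at $z$ if $z\in\exists P$. It can be turned on by adding a loop, and off by deleting the $P$-edges leaving $z$. The following pairs *conflict*, whenever both switches exist:
$$\{G,\bar G\},\quad\{G,T_\ell\},\quad\{T_\ell,T_{\bar\ell}\},\quad\{T_\ell,V_{\bar\ell}\},\quad\{V_\ell,V_{\bar\ell}\}.$$

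The strong part of $\mathcal{KB}_\varphi$ contains $\exists P\sqsubseteq\neg\exists P'$ for each conflicting pair, together with
$$A(a),\qquad\exists G\sqsubseteq A,\qquad A\sqsubseteq A_0,\qquad A\sqsubseteq A_j',\qquad A_j'\sqsubseteq A_j\qquad(1\le j\le m).$$
The DIs are $A_0\sqsubseteq_n\exists\bar G$, all $A_0\sqsubseteq_n\exists V_\ell$, and
$$\gamma_j:\ A_j\sqsubseteq_n\exists G,\qquad\qquad\beta_{j,\ell}:\ A_j'\sqsubseteq_n\exists T_\ell\quad(\ell\in c_j).$$

Specificity gives exactly the priorities $\beta_{j,\ell}\prec\gamma_j$. Members of $A$ belong to all left-hand sides of DIs. Intuitively, they may give up $G$ only in exchange for a true literal in every clause.

**Lemma 5.5** *For every $F$, the following are equivalent:*

- *(i) some assignment to $X$ has no extension satisfying $\varphi$;*
- *(ii) $G$ is on at $a$ in some preferred model;*
- *(iii) $G$ is on somewhere in some preferred model.*

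**Proof.** (i)⇒(ii). Let $\sigma$ be such an assignment. Let $\mathcal I$ have the single individual $a$, belonging to all concept names. Turn on exactly $G$ and the $V_\ell$ with $\ell$ true under $\sigma$.

Suppose that $\mathcal J<\mathcal I$ is a classical model. These $V_\ell$ stay on in $\mathcal J$, because nothing precedes their DIs. Some new switch is on in $\mathcal J$, and every other switch conflicts with $G$ or with one of these $V_\ell$. So $G$ is off, and every $\gamma_j$ is damaged. Hence each $c_j$ contains a literal $\ell$ with $T_\ell$ on. By the conflicts, these literals are consistent with each other and with $\sigma$. They yield a satisfying extension of $\sigma$, a contradiction.

(ii)⇒(iii) is trivial.

(iii)⇒(i). Let $G$ be on at $z$. Then $z\in A$ and all $T_\ell$ are off at $z$. For each $p\in X$, exactly one of $V_p$ and $V_{\neg p}$ is on at $z$: if neither were, turning one on would give a better model. This defines an assignment $\sigma$.

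Suppose that an extension $\tau$ of $\sigma$ satisfies $\varphi$. At $z$, turn $G$ off and turn on the $T_\ell$ with $\ell$ true under $\tau$. The result is a classical model. Only the $\gamma_j$ are damaged, and each is preceded by an improved $\beta_{j,\ell}$. This contradicts preference. □

**Theorem 5.6** *The lower bounds in items 1–3 and 7 of Theorem 3.2 hold, with specificity and with queries $\exists G$, $\;A\sqsubseteq\exists\bar G$, and $(\exists\bar G)(a)$.*

**Proof.** In a preferred model, each member of $A$ has exactly one of $G,\bar G$ on, since $\bar G$ conflicts only with $G$ and could otherwise be turned on. By Lemma 5.5, condition (i) is therefore equivalent to the satisfiability of $\exists G$, and to the failure of each of the two entailments. This settles DL-lite$_R$, with left-fixed DIs under $\mathsf{Circ_{fix}}$.

For the other fragments, replace each inclusion $B\sqsubseteq B'$ between names by $B\sqsubseteq\exists Q$ and $\exists Q\sqsubseteq B'$, with $Q$ fresh. In $LL_2\subseteq LL_f$, write a conflict as $\exists P\sqcap\exists P'\sqsubseteq\exists P.\bot$. In $LL$ under $\mathsf{Circ_{var}}$, add $\exists P\sqsubseteq S_P$ for each switch, with $S_P$ fresh, and write a conflict as $S_P\sqcap S_{P'}\sqsubseteq\bot$. Specificity is unchanged, and Lemma 4.1 applies. □

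## 6. Complexity of Circumscribed $\mathcal{EL}$ and $\mathcal{EL}^\perp$

We start with the easy cases, where we keep the argument of BFS.

**Theorem 6.1** *In $\mathcal{EL}$, every concept is satisfiable for every $F$. Under $\mathsf{Circ_{var}}$, subsumption and instance checking are in P.*

**Proof.** On any domain, the interpretation in which all predicates are full satisfies every concept everywhere, so it is preferred. Under $\mathsf{Circ_{var}}$ it is better than any model on that domain that violates a DI. Thus DIs behave as strong inclusions, and (F1) applies. □

For the lower bounds we use the following form of (F3). It is ExpTime-hard to decide the consistency of a set $\mathcal T$ of axioms of the shapes
$$A\sqsubseteq\exists P.B,\qquad\top\sqsubseteq A\sqcup B,\qquad C\sqsubseteq\bot,$$
where $A,B$ are concept names and $C$ is a conjunction of names and concepts $\exists P.B$.

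To see this, give each subconcept $E$ of $C_0$ two names $A_E,\bar A_E$. State $\top\sqsubseteq A_E\sqcup\bar A_E$ and $A_{\exists P.E}\sqsubseteq\exists P.A_E$. Declare empty $\bar A_{C_0}$, all $A_E\sqcap\bar A_E$, all $\bar A_{\exists P.E}\sqcap\exists P.A_E$, and the conjunctions of names that contradict the truth table of $\neg$ or $\sqcap$, such as $A_{\neg E}\sqcap A_E$. By induction, $A_E$ then behaves exactly like $E$.

Given $\mathcal T$, we build $\mathcal{KB}_{\mathcal T}$ with a fresh concept name $Dom$ and a fresh role $bad$.

- For each $A\sqsubseteq\exists P.B$, include $A\sqsubseteq\exists P.(Dom\sqcap B)$.
- For each $\top\sqsubseteq A\sqcup B$, take a fresh role $gap$ and include $Dom\sqsubseteq_n\exists bad.(Dom\sqcap\exists gap.Dom)$. Call $A\sqcap\exists gap.Dom$ and $B\sqcap\exists gap.Dom$ *forbidden*.
- For each $C\sqsubseteq\bot$, call $C$ *forbidden*.
- For each forbidden $C$, take a fresh name $Z_C$ and include $Z_C\equiv C$ and $Dom\sqsubseteq_n\exists bad.(Dom\sqcap Z_C)$.

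This DKB is in both $\mathcal{EL}$ and $aLL$. It has depth at most two and uses neither $\top$ nor assertions. Its priority relation is empty, which coincides with specificity. We may add any of the *optional axioms*
$$Dom(a),\qquad\top\sqsubseteq Dom,\qquad\exists good\sqcap\exists bad\sqsubseteq\bot.$$

**Lemma 6.2** *Under $\mathsf{Circ_{fix}}$, with any choice of optional axioms, the following are equivalent:*

- *(i) $\mathcal T$ has a model;*
- *(ii) in some preferred model, $Dom\sqcap\exists good$ holds everywhere and $bad$ is empty;*
- *(iii) in some preferred model, some $x\in Dom$ is outside $\exists bad.Dom$.*

**Proof.** (i)⇒(ii). Expand a model of $\mathcal T$ by making $Dom$ and $good$ full and all other new predicates empty. This is a classical model. In any classical model with the same concept names, the $Z_C$ are empty, and so are the forbidden concepts. Since each pair $A,B$ covers the domain, the $gap$ roles are empty too. So nobody satisfies any DI, and no improvement is possible.

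(ii)⇒(iii) is trivial.

(iii)⇒(i). We may delete all $good$-edges, as they affect no DI. The individual $x$ violates every DI, and adding edges damages none.

If some $y\in Dom$ belonged to a $Z_C$, adding a $bad$-edge from $x$ to $y$ would give a better model. If some $y\in Dom$ were in neither $A$ nor $B$, for an axiom $\top\sqsubseteq A\sqcup B$, we could add a $gap$-loop at $y$ without changing any forbidden concept. A $bad$-edge from $x$ to $y$ would again give a better model.

So no member of $Dom$ satisfies a forbidden concept, and each pair $A,B$ covers $Dom$. The restriction to $Dom$ is therefore a model of $\mathcal T$. □

**Theorem 6.3** *The lower bounds in items 4 and 5 of Theorem 3.2 hold, with empty priorities, bounded depth, and no assertions. In item 4 one may omit $\top$ instead of assertions.*

**Proof.** By Lemma 6.2, each of the following is equivalent to the consistency of $\mathcal T$:

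- $Dom\sqsubseteq\exists bad.Dom$ is not entailed;
- $(\exists bad.Dom)(a)$ is not entailed, after adding either of the first two optional axioms;
- $Dom\sqcap\exists good$ is satisfiable, after adding the third.

The first two cases stay within $\mathcal{EL}$, and all three stay within $aLL$. For $\mathsf{Circ_{var}}(\mathcal{EL}^\perp)$, add $\top\sqsubseteq Dom$ and apply Lemma 4.2. All DIs then have left-hand sides equivalent to $\top$, so specificity is still empty. □

### 6.1 The Fragments $LL$ and $LL_2$ under $\mathsf{Circ_{fix}}$

In these fragments all fillers are fixed. Given the concept names, whether an individual satisfies an inclusion depends only on its own outgoing edges.

Consider an $LL$ knowledge base and a DI $\delta=(A\sqsubseteq_n\exists P.B)$. Let $\Gamma_\delta$ be the least set containing $\exists P.B$ and, along with any $\exists Q.B'$, the right-hand side of every strong inclusion whose left-hand side is $\exists Q$. Let $A_\delta$ be the conjunction of $A$ and the quantifier-free members of $\Gamma_\delta$. Call $\delta$ *enabled* in an interpretation if all fillers in $\Gamma_\delta$ are nonempty.

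**Lemma 6.4** *A classical model is preferred iff it satisfies $A_\delta\sqsubseteq\exists P.B$ for every enabled $\delta=(A\sqsubseteq_n\exists P.B)$. Every classical model can be made preferred by adding edges.*

**Proof.** If $y\in A$ satisfies $\delta$ in a classical model, it satisfies all of $\Gamma_\delta$. Then $y\in A_\delta$ and $\delta$ is enabled. These two conditions depend only on concept names. Conversely, whenever they hold, we can give $y$ a suitable edge for each existential in $\Gamma_\delta$. This yields a classical model, makes $y$ satisfy $\delta$, and damages no DI. Both claims follow. □

**Theorem 6.5** *All three tasks are in P in $\mathsf{Circ_{fix}}(LL)$, for arbitrary $\mathcal{EL}^\perp$ queries.*

**Proof.** Consider a subsumption $C\sqsubseteq D$. Let $N$ be the set of those $B$, among the concept names, $\top$, and $\bot$, that are nonempty in every classical model where $C$ is nonempty. It is computable by (F1): test $\mathcal K_S\cup\{C(c),B\sqsubseteq\bot\}$ for inconsistency, with $c$ fresh.

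Let $\mathcal K_N$ extend $\mathcal K_S$ with $A_\delta\sqsubseteq\exists P.B$ for each $\delta$ such that all fillers in $\Gamma_\delta$ lie in $N$. We show that $C\sqsubseteq D$ holds in all preferred models iff $\mathcal K_N$ entails it classically. The result then follows from (F1).

By Lemma 6.4, a preferred model where $C$ is nonempty satisfies $\mathcal K_N$. This gives one direction.

For the other, let $\mathcal I$ be a model of $\mathcal K_N$ with $x\in C^{\mathcal I}\setminus D^{\mathcal I}$. In a direct product of interpretations, a tuple satisfies an $\mathcal{EL}^\perp$ concept iff all its components do. Hence products preserve $\mathcal{EL}^\perp$ knowledge bases.

For each $B\notin N$, take a classical model with $C$ nonempty and $B$ empty. Form their product, and add edges to make it preferred. Call the result $\mathcal M$. It satisfies $\mathcal K_N$, has $C$ nonempty, and has every $B\notin N$ empty.

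Now $\mathcal M\times\mathcal I$ satisfies $\mathcal K_N$ and has an individual in $C\setminus D$. It enables only DIs whose fillers lie in $N$, so it is preferred by Lemma 6.4.

Satisfiability is the complement of the case $D=\bot$. For instance checking, take $C=\top$ and $x=a^{\mathcal I}$. □

**Theorem 6.6** *With bounded queries, $\mathsf{Circ_{fix}}(LL_2)$ is in $\Sigma_2^p/\Pi_2^p$. If $\prec$ is ranked, it is in NP/coNP.*

**Proof.** Lemma 5.3 used (a)–(d) only to find targets. In $\mathcal{EL}^\perp$, incoming edges affect no basic concept, so any member of $H^{\mathcal J'}$ can be the target of $\exists P.H$. In $LL_2$ the filler $H$ is fixed, and $\Delta_0$ contains a member of it, so a target exists. The proof of Theorem 5.4 now gives the first claim.

Let $\prec$ be ranked by $h$. We claim that a classical model is not preferred iff the following holds for some $y$ and some $\delta$ violated by $y$. The edges leaving $y$ can be changed, keeping the model classical, so that $y$ satisfies $\delta$ and still satisfies those DIs of rank at most $h(\delta)$ that it satisfied before.

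Such a change gives a better model. Conversely, given a better model, take an improved $\delta$ of least rank. No DI of rank at most $h(\delta)$ is damaged. Take an individual $y$ that newly satisfies $\delta$, and copy its outgoing edges from the better model.

For given $y$ and $\delta$, the condition can be tested by forward chaining. Start from $\top$, the concept names of $y$, the concepts $\exists P$ for asserted edges leaving $y$, and the right-hand sides of the required DIs whose left-hand side holds at $y$. Close under (R2) and the strong inclusions. The change exists iff all derived quantifier-free concepts already hold at $y$ and all derived fillers are nonempty. This polynomial test replaces the NP oracle. □

This completes the proof of Theorem 3.2.

**Remark 6.7** Theorem 7.29 of BFS places $\mathsf{Circ_{fix}}(LL_2)$ in NP/coNP for arbitrary priorities. By Theorem 5.6 above, that would imply NP $=\Sigma_2^p$.

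The gap is in their Lemma 7.28. It assumes a linear extension of $\prec$ in which each DI satisfied by a given individual comes before the incomparable DIs that the individual violates. Take $X=\emptyset$ and $\varphi=p\wedge\neg p$. In the preferred model of Lemma 5.5, $a$ satisfies $\gamma_1,\gamma_2$ and violates $\beta_{1,p},\beta_{2,\neg p}$. The required extension would contain the cycle $\beta_{1,p},\ \gamma_1,\ \beta_{2,\neg p},\ \gamma_2,\ \beta_{1,p}$.

## 7. Related Work

The closest work is BFS, and several of our ingredients are theirs. The plan of shrinking a preferred model and lifting any improvement back appears there and in the work of Bonatti, Lutz, and Wolter (2009). Our closure is a propositional variant of the *supports* of BFS, and the distinction in Lemma 5.2(d) occurs in their Lemma 7.12. Lemma 6.2 combines their *bad*/*good* gadget with their domain predicate. The sets $\Gamma_\delta$ express the tests of their Algorithm 1. Our contribution is to make one closure argument and one gadget cover all cases.

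Bonatti, Faella, and Sauro (2011b) strengthen several results on $\mathcal{EL}$. Lutz, Manière, and Nolte (2023) prove coNExpTime$^{\rm NP}$-completeness of atomic queries over $\mathcal{EL}$ with minimized concept names. We therefore claim no priority for the bounds in Theorem 6.3. Lutz et al. also obtain $\Pi_2^p$ bounds for some DL-lite dialects with minimized names. Expressing DIs in that setting ordinarily requires a disjunction $L\sqsubseteq H\sqcup Ab$. Giordano, Gliozzi, Olivetti, and Pozzato (2011) prove $\Pi_2^p$ upper bounds for DL-lite and left local $\mathcal{EL}^\perp$ under a typicality semantics.

The idea behind Section 5.2 comes from database repairs. Staworko, Chomicki, and Marcinkowski (2012) show that query answering is $\Pi_2^p$-complete over *globally optimal* repairs, but coNP-complete over repairs obtained by completing the priority relation. Bienvenu and Bourgaux (2020) establish the same gap for DL-lite, even with transitive priorities. On a single individual, Definition 3.1 is global optimality. Our reduction realizes this source of hardness through specificity, and Remark 6.7 is an instance of that gap.

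## 8. Discussion and Future Work

The table locates the proof of each item and its counterpart in BFS.

| Item of Theorem 3.2 | Theorems here | Results of BFS |
|---|---|---|
| 1 | 5.4, 5.6 | 6.2, 6.6, 6.9 |
| 2 | 5.4, 5.6 | 7.16, 7.19 |
| 3 | 5.4, 5.6 | 7.23, 7.24 |
| 4 | 6.1, 6.3 | 7.1, 7.5, 7.6 |
| 5 | 6.3 | 7.3, 7.4, 7.22 |
| 6 | 6.5 | 7.26 |
| 7 | 5.6, 6.6 | 7.27, 7.29 (corrected) |

Theorem 5.6 also answers a question of BFS: DL-lite$_R$ is hard for the second level already with specificity.

A footnote to their table observes that general priorities let $\mathsf{Circ_{var}}$ simulate $\mathsf{Circ_{fix}}$. This is Lemma 4.2. Like their reduction, it preserves $\mathcal{EL}^\perp$ and $LL_f$ but may leave $aLL$, so we draw no consequence from it for $aLL$. Their undecidability result for fixed roles lies outside the table and is not treated here.

We do not settle $\mathsf{Circ_{fix}}(\text{DL-lite}_R)$ with both unrestricted DIs and unrestricted priorities. Lemma 5.2 isolates the obstacle: a closure may then depend on many DIs at once, and exponentially many sets $U$ can arise.

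## References

Baader, F., Brandt, S., & Lutz, C. (2005). Pushing the $\mathcal{EL}$ envelope. In *Proc. IJCAI*, 364–369.

Bienvenu, M., & Bourgaux, C. (2020). Querying and repairing inconsistent prioritized knowledge bases: Complexity analysis and links with abstract argumentation. In *Proc. KR*. arXiv:2003.05746.

Bonatti, P. A., Faella, M., & Sauro, L. (2011a). Defeasible inclusions in low-complexity DLs. *JAIR*, 42, 719–764. arXiv:1401.3901.

Bonatti, P. A., Faella, M., & Sauro, L. (2011b). On the complexity of $\mathcal{EL}$ with defeasible inclusions. In *Proc. IJCAI*, 762–767.

Bonatti, P. A., Lutz, C., & Wolter, F. (2009). The complexity of circumscription in DLs. *JAIR*, 35, 717–773.

Calvanese, D., De Giacomo, G., Lembo, D., Lenzerini, M., & Rosati, R. (2007). Tractable reasoning and efficient query answering in description logics: The DL-Lite family. *Journal of Automated Reasoning*, 39, 385–429.

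de Kleer, J., & Konolige, K. (1989). Eliminating the fixed predicates from a circumscription. *Artificial Intelligence*, 39, 391–398.

Giordano, L., Gliozzi, V., Olivetti, N., & Pozzato, G. L. (2011). Reasoning about typicality in low complexity DLs: The logics $\mathcal{EL}^\perp T_{min}$ and DL-Lite$_c T_{min}$. In *Proc. IJCAI*.

Lutz, C., Manière, Q., & Nolte, R. (2023). Querying circumscribed description logic knowledge bases. In *Proc. KR*. arXiv:2306.04546.

McCarthy, J. (1980). Circumscription: A form of non-monotonic reasoning. *Artificial Intelligence*, 13, 27–39.

Schild, K. (1991). A correspondence theory for terminological logics: Preliminary report. In *Proc. IJCAI*, 466–471.

Staworko, S., Chomicki, J., & Marcinkowski, J. (2012). Prioritized repairing and consistent query answering in relational databases. *Annals of Mathematics and Artificial Intelligence*, 64, 209–246.

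Stockmeyer, L. J. (1976). The polynomial-time hierarchy. *Theoretical Computer Science*, 3, 1–22.

Wrathall, C. (1976). Complete sets and the polynomial-time hierarchy. *Theoretical Computer Science*, 3, 23–33.
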